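\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Prod}{\operatorname{Prod}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Nested parabolic subgroups of Artin groups]{A short proof of the Blufstein--Paris theorem on nested parabolic subgroups of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blufstein and Paris proved that, when one parabolic subgroup of an Artin group contains another, the smaller one is a parabolic subgroup of the larger one.
We give a short proof of this theorem for all Artin groups.
We let the group act on the product of a standard parabolic subgroup with a subset of the Coxeter group, and we read the theorem off the image of a single point.
The only tools are inversion sets and the Matsumoto--Tits lemma.
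\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Gamma$ be a finite simplicial graph, with vertex set $V(\Gamma)$ and edge set $E(\Gamma)$, in which each edge $e$ carries an integer label $m(e) \ge 2$.
Write $\Prod(a,b,m)$ for the word formed by the first $m$ letters of $ababa\cdots$.
The \emph{Artin group} $A=A[\Gamma]$ has one generator $\sigma_x$ for each vertex $x$, and one \emph{braid relation}
\[
\Prod(\sigma_x,\sigma_y,m(e)) = \Prod(\sigma_y,\sigma_x,m(e))
\]
for each edge $e=\{x,y\}$.

For $X \subset V(\Gamma)$, put $\Sigma_X = \{\sigma_x \mid x \in X\}$ and $A_X = \langle \Sigma_X \rangle \subset A$.
The subgroups $A_X$ are the \emph{standard parabolic subgroups} of $A$, and their conjugates are the \emph{parabolic subgroups}.
By a theorem of van der Lek \cite{Lek}, $A_X$ is the Artin group of the labeled subgraph spanned by $X$, so it has parabolic subgroups of its own.

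Godelle \cite[Conjecture 2]{God07} asked whether every parabolic subgroup of $A$ that lies in $A_X$ is one of these.
The question arises in the conjugacy stability problem \cite{Cum} and in the study of intersections of parabolic subgroups (see \cite{God23}, and the recent preprint \cite{OAI} which announces that such intersections are always parabolic).
Blufstein and Paris answered it as follows, and the purpose of this note is to give a simpler proof of their result.

\begin{thm}[Blufstein--Paris \cite{BluPar}]\label{thm1_1}
Let $A=A[\Gamma]$ be any Artin group.
Suppose that $\alpha \in A$ and $X,Y \subset V(\Gamma)$ satisfy $\alpha A_Y \alpha^{-1} \subset A_X$.
Then $\alpha A_Y \alpha^{-1} = \gamma A_{Y'} \gamma^{-1}$ for some $\gamma \in A_X$ and some $Y' \subset X$.
\end{thm}

Earlier work had covered several families, including braid groups \cite{FeRoZh,Rol}, spherical type \cite{Par,God03a}, FC type \cite{God03b} and dimension two \cite{God07}.
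The general proof in \cite{BluPar} has three steps.
First, a set-retraction $\pi_X : A \to A_X$ is extracted from a retraction of Salvetti complexes studied by Godelle--Paris \cite{GodPar} and Charney--Paris \cite{ChaPar}.
Next, a computation with $\pi_X$ on words deals with conjugation by elements that are trivial in the Coxeter group $W$.
Finally, double cosets in $W$ are used to reduce to that case.
Godelle \cite{God23} and Digne--Godelle--Michel \cite{DiGoMi} later constructed $\pi_X$ algebraically.
Both papers treat the braid relations by a three-case analysis, based on Solomon's theorem \cite{Sol} on intersections of parabolic subgroups of $W$.
A closely related retraction, defined on a subgroup of $A$, had been obtained by Digne \cite[Section 3]{Dig} from a Reidemeister--Schreier presentation, also computed case by case.

We replace all three steps with one action of $A$ on a set $A_X \times D$, where $D \subset W$ (see Proposition \ref{prop2_3}).
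The braid relations are checked by a single induction along a reduced expression, and the theorem then follows by computing the image of the point $(1,1)$ in two ways.
The proof needs no Salvetti complex, no double cosets, no analysis of dihedral subgroups and no reduction to the kernel of $A \to W$.
It uses neither Solomon's theorem nor van der Lek's.

The rule that defines the action comes from the works above: the first coordinate of $(1,1)\cdot\alpha$ is $\pi_X(\alpha)$, and our last computation reflects the formulas for the retraction of a product found in \cite{God23,DiGoMi}.
That the rule turns reduced words into reduced words was observed in \cite{DiGoMi}.
The contribution of this note is to use that property to prove that the rule is well defined, and to keep the second coordinate, which makes the reductions unnecessary.

\section{Proofs}\label{sec2}

The \emph{Coxeter group} $W$ is the quotient of $A$ by the relations $\sigma_z^2=1$, $z \in V(\Gamma)$.
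Write $s_z$ for the image of $\sigma_z$, $S$ for the set of all the $s_z$, and $\ell$ for the word length on $W$ with respect to $S$.
An expression of $u \in W$ as a product of $\ell(u)$ elements of $S$ is \emph{reduced}.
We fix $X \subset V(\Gamma)$ for the whole section, and we put $S_X = \{s_x \mid x \in X\}$ and $W_X = \langle S_X \rangle$.

The only results that we quote are the following textbook facts.
They are in Bourbaki \cite[Chapter IV, \S1, and Chapter V, \S4.3]{Bou}, and Part (3) is the lemma of Matsumoto \cite{Mat} and Tits \cite{Tit}.

\begin{lem}\label{lem2_1}
\leavevmode
\begin{itemize}
\item[(1)]
The elements $s_z$ are nontrivial and pairwise distinct, and $S \cap W_X = S_X$.
For each edge $e=\{x,y\}$ the expression $\Prod(s_x,s_y,m(e))$ is reduced.
\item[(2)]
Let $u = s_{z_1} \cdots s_{z_p}$ be any expression of $u \in W$.
The set $N(u)$ of elements that occur an odd number of times in the list
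\[
(s_{z_1} \cdots s_{z_{i-1}})\, s_{z_i}\, (s_{z_1} \cdots s_{z_{i-1}})^{-1}\,, \qquad 1 \le i \le p\,,
\]
depends only on $u$, and it has $\ell(u)$ elements.
\item[(3)]
If $u = s_{z_1} \cdots s_{z_p}$ is a reduced expression, then $\iota(u) = \sigma_{z_1} \cdots \sigma_{z_p} \in A$ depends only on $u$.
\end{itemize}
\end{lem}

The set $N(u)$ is the \emph{inversion set} of $u$.
Its definition shows that $N(s_z) = \{s_z\}$, that $N(v) \subset W_X$ for $v \in W_X$, and that
\begin{equation}\label{eq2_1}
N(uu') = N(u) \sd u N(u') u^{-1} \quad \text{for all } u,u' \in W\,,
\end{equation}
where $\triangle$ is the symmetric difference.
In particular $N(u)$ and $N(us_z)$ differ by exactly one element, so
\begin{equation}\label{eq2_2}
\ell(us_z) = \ell(u)+1 \iff N(u) \subset N(us_z)\,.
\end{equation}

We put
\[
D = \{ w \in W \mid N(w) \cap W_X = \emptyset \}\,,
\]
and we note that $1 \in D$.
(This is the usual set of shortest representatives of the cosets $W_X w$, but we do not need to know it.)
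The next lemma is classical.
Part (3) is known as Deodhar's lemma \cite{Deo}, and the method of proof follows Dyer \cite{Dye}.

\begin{lem}\label{lem2_2}
Let $w \in D$.
\begin{itemize}
\item[(1)]
If $wu = vw'$ with $u \in W$, $v \in W_X$ and $w' \in D$, then
\[
N(v) = W_X \cap w N(u) w^{-1}\,.
\]
\item[(2)]
The only element of $D$ in $W_X w$ is $w$.
\item[(3)]
For each $z \in V(\Gamma)$ exactly one of the following holds: either $ws_z \in D$, or $ws_z = s_x w$ for a unique $x \in X$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq2_1} we have $N(w) \sd wN(u)w^{-1} = N(v) \sd vN(w')v^{-1}$.
The sets $N(w)$ and $vN(w')v^{-1}$ are disjoint from $W_X$, while $N(v) \subset W_X$.
Intersecting both sides with $W_X$ gives Part (1).

Taking $u=1$ in Part (1) gives $N(v) = \emptyset$, that is, $v=1$.
This is Part (2).

Let $t = ws_zw^{-1}$.
Since $N(ws_z) = N(w) \sd \{t\}$, we have $ws_z \in D$ if and only if $t \notin W_X$.
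If $t \in W_X$, then Part (1) applied to $ws_z = tw$ gives $N(t) = \{t\}$, so $\ell(t)=1$ and $t \in S \cap W_X = S_X$.
This proves Part (3).
\end{proof}

We can now define the action.
For a braid group on $n$ strands, with $A_X$ the braid group of the first $k$ strands, its first coordinate records the crossings of these $k$ strands with one another and ignores all other crossings.

\begin{prop}\label{prop2_3}
There is a right action of $A$ on $A_X \times D$ such that, for every $z \in V(\Gamma)$,
\begin{equation}\label{eq2_3}
(\gamma,w) \cdot \sigma_z =
\begin{cases}
(\gamma,\, ws_z) & \text{if } ws_z \in D\,,\\
(\gamma\sigma_x,\, w) & \text{if } ws_z = s_xw \text{ with } x \in X\,.
\end{cases}
\end{equation}
It commutes with left multiplication by $A_X$ on the first coordinate, and
\begin{equation}\label{eq2_4}
(\gamma,1) \cdot \beta = (\gamma\beta,1) \quad \text{for all } \gamma,\beta \in A_X\,.
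\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem2_2}\,(3), the right-hand side of \eqref{eq2_3} defines a map $f_z$ from $A_X \times D$ to itself, which we write on the right.
It is a bijection: in the first case it exchanges $(\gamma,w)$ and $(\gamma,ws_z)$, and in the second case it permutes $A_X \times \{w\}$.
We must show that the maps $f_z$ satisfy the braid relations.

Fix $(\gamma,w) \in A_X \times D$.
We claim that, for every reduced expression $u = s_{z_1} \cdots s_{z_p}$, there are $v \in W_X$ and $w' \in D$ such that
\begin{equation}\label{eq2_5}
wu = vw' \quad \text{and} \quad (\gamma,w)\, f_{z_1} \cdots f_{z_p} = (\gamma\,\iota(v),\, w')\,.
\end{equation}
For $p=0$ take $v=1$ and $w'=w$.
Assume \eqref{eq2_5}, and append a letter $s_z$ such that $\ell(us_z) = \ell(u)+1$.
If $w's_z \in D$, then \eqref{eq2_5} holds for the longer expression with the pair $(v,w's_z)$.
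Otherwise $w's_z = s_xw'$ with $x \in X$, so that
\[
w\,us_z = vs_x\,w' \quad \text{and} \quad (\gamma\,\iota(v),\,w')\,f_z = (\gamma\,\iota(v)\,\sigma_x,\,w')\,.
\]
By Lemma \ref{lem2_2}\,(1) and \eqref{eq2_2},
\[
N(v) = W_X \cap wN(u)w^{-1} \subset W_X \cap wN(us_z)w^{-1} = N(vs_x)\,.
\]
Hence $\ell(vs_x) = \ell(v)+1$, and therefore $\iota(v)\,\sigma_x = \iota(vs_x)$.
So \eqref{eq2_5} holds for the longer expression with the pair $(vs_x,w')$, and the claim follows by induction.

By Lemma \ref{lem2_2}\,(2), the equality $wu=vw'$ determines $w'$, and then $v$, from $w$ and $u$.
Thus $f_{z_1} \cdots f_{z_p}$ depends only on $u$ and not on its reduced expression.
For an edge $e=\{x,y\}$, the words $\Prod(s_x,s_y,m(e))$ and $\Prod(s_y,s_x,m(e))$ are reduced expressions of the same element.
So the braid relations hold, and the action exists.

Left multiplication by $A_X$ commutes with each $f_z$, hence with the action of every element of $A$.
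Finally, \eqref{eq2_3} gives $(\gamma,1) \cdot \sigma_x = (\gamma\sigma_x,1)$ for all $\gamma \in A_X$ and $x \in X$, and \eqref{eq2_4} follows because $\Sigma_X$ generates $A_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_1}]
Define $(\gamma,w) = (1,1) \cdot \alpha$.
Let $y \in Y$ and put $\beta = \alpha\sigma_y\alpha^{-1}$, which lies in $A_X$ by hypothesis.
Since $\alpha\sigma_y = \beta\alpha$, Proposition \ref{prop2_3} gives
\[
(\gamma,w) \cdot \sigma_y = (1,1) \cdot \beta\alpha = (\beta,1) \cdot \alpha = (\beta\gamma,w)\,.
\]
The second coordinate has not changed and $ws_y \neq w$, so we are in the second case of \eqref{eq2_3}.
Hence $\beta\gamma = \gamma\sigma_x$ for some $x \in X$, that is,
\[
\alpha\sigma_y\alpha^{-1} = \gamma\sigma_x\gamma^{-1}\,.
\]
The element $\gamma \in A_X$ does not depend on $y$.
So, if $Y' \subset X$ is the set of the vertices $x$ obtained as $y$ runs through $Y$, then $\alpha\Sigma_Y\alpha^{-1} = \gamma\Sigma_{Y'}\gamma^{-1}$, and therefore $\alpha A_Y\alpha^{-1} = \gamma A_{Y'}\gamma^{-1}$.
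\end{proof}

\end{document}
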